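\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{A short proof that groups of odd order\\ are symmetric harmonious}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Javaheri proved that a finite group is symmetric harmonious if and only if its
order is odd. We give a much shorter proof. Starting from an ordering of a
normal subgroup of prime index $2t+1$, we replace each term $h$ by the block
$a^iha^i$ $(-t\le i\le t)$, where $a$ is any element outside the subgroup. The
verification rests on the identity $x\cdot axa=(xa)^2$. The proof also gives a
closed formula for the ordering. As in the original proof, the only external
input is the solvability of groups of odd order.
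\end{abstract}

\section{Introduction}

Let $G$ be a finite group of order $\ell$. An ordering $g_0,\dots,g_{\ell-1}$ of
its elements is \emph{harmonious} if the cyclically consecutive products
$g_0g_1,\,g_1g_2,\,\dots,\,g_{\ell-1}g_0$ also list each element of $G$ exactly
once. It is \emph{symmetric harmonious} if, in addition, $g_{\ell-i}=g_i^{-1}$
for $1\le i\le\ell-1$. A group with such an ordering is called harmonious or
symmetric harmonious, respectively.

\begin{theorem}[Javaheri {\cite[Theorem 1.2]{J}}]\label{thm:main}
A finite group is symmetric harmonious if and only if it has odd order.
\end{theorem}

\paragraph{Previous work.}
Beals, Gallian, Headley and Jungreis~\cite{BGHJ} introduced harmonious groups
and proved that all groups of odd order are harmonious. Wang and Leonard
introduced the symmetric version in order to construct R*-sequenceable
groups~\cite{WL94}, and established it for nilpotent groups of odd
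order~\cite{WL95}.

Javaheri proved Theorem~\ref{thm:main} by combining the cyclic case, the
Feit--Thompson theorem, and an extension lemma \cite[Lemma 2.4]{J}: if
$H\trianglelefteq G$ and both $H$ and $G/H$ are symmetric harmonious, then so is
$G$. That lemma takes up most of the proof. This is the simplest previous proof
that we know of. The later papers~\cite{J2,J3}, both revised in November 2026,
quote the theorem from~\cite{J}. The first of them contains an easier
construction for the special case of direct products \cite[Lemma 2.4]{J2}.

\paragraph{What is new.}
Our contribution is the proof in Section~\ref{sec:proof}, which replaces the
extension lemma by the single substitution~\eqref{eq:block}. It needs no
auxiliary system of partial products, no reindexing of the ordering of $H$, and
no separate treatment of cyclic groups. As a by-product, the ordering can be
written down as a list of palindromes (Corollary~\ref{cor:formula}).
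Section~\ref{sec:compare} compares the two constructions.

\paragraph{What is assumed.}
Like~\cite{J}, we use the Feit--Thompson theorem~\cite{FT}: \emph{every finite
group of odd order is solvable}. We do not remove this dependence. Its only role
is to supply a normal subgroup of prime index, which every non-trivial finite
solvable group has. For solvable groups the proof is entirely elementary.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{Odd order is sufficient.}
Call an ordering $g_{-s},\dots,g_s$ of a group of order $2s+1$ \emph{mirrored}
if $g_{-i}=g_i^{-1}$ for all $i$, that is, if reversing the list inverts each
term. If such an ordering is harmonious, then its rotation
$g_0,\dots,g_s,g_{-s},\dots,g_{-1}$ is symmetric harmonious. So it suffices to
show, by induction on $|G|$, that every group $G$ of odd order has a mirrored
harmonious ordering.

This is clear for the trivial group. Otherwise $G$, being solvable, has a normal
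subgroup $H$ of prime index $p=2t+1$. Fix $a\in G\setminus H$, so that $aH$
generates $G/H$. Take a mirrored harmonious ordering of $H$, and replace each of
its terms $h$ by the block
\begin{equation}\label{eq:block}
a^{-t}ha^{-t},\ \ \dots,\ \ a^{-1}ha^{-1},\ \ h,\ \ aha,\ \ \dots,\ \ a^{t}ha^{t}.
\end{equation}
Since $p$ is odd, the sets $a^iHa^i=Ha^{2i}$ $(-t\le i\le t)$ are the $p$ cosets
of $H$, so the new list is an ordering of $G$. It is mirrored, because reversal
exchanges $a^iha^i$ with $a^{-i}h^{-1}a^{-i}$, which is its inverse. It remains
to look at the consecutive products.

\smallskip
\emph{Between blocks.} If $h'$ follows $h$ cyclically in the ordering of $H$,
then the product where their blocks meet is
\[
a^tha^t\cdot a^{-t}h'a^{-t}=a^t(hh')a^{-t}.
\]
The elements $hh'$ run once through $H$, so these products run once through
$a^tHa^{-t}=H$.

\smallskip
\emph{Within blocks.} The last terms of the blocks form the coset
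$Ha^{2t}=Ha^{-1}$. Every other term $x$ is followed by $axa$, and
\[
x\cdot axa=(xa)^2 .
\]
As $x$ runs through $G\setminus Ha^{-1}$, the element $xa$ runs through
$G\setminus H$. Squaring permutes any group of odd order $n$, with inverse
$y\mapsto y^{(n+1)/2}$. It therefore permutes both $G$ and $H$, and hence
$G\setminus H$. So these products run once through $G\setminus H$.

\smallskip
Thus the new ordering is harmonious, and the induction is complete.

\paragraph{Odd order is necessary.}
This is the argument of \cite[Lemma 2.1]{J}. Let $g_0,\dots,g_{\ell-1}$ be
symmetric harmonious with $\ell>1$, and read indices modulo $\ell$. Some product
$g_ig_{i+1}$ equals $1$. At least one of $i$ and $i+1$ is non-zero modulo
$\ell$, and symmetry at that index gives $g_{i+1}=g_i^{-1}=g_{-i}$ or
$g_i=g_{i+1}^{-1}=g_{-i-1}$. Either way $\ell$ divides $2i+1$, so $\ell$ is
odd. \qed

\section{A closed formula}

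The proof of Theorem~\ref{thm:main} is now complete. Unwinding the induction
makes the ordering explicit.

\begin{corollary}\label{cor:formula}
Let $G$ have odd order $2s+1$, and let
$G=G_0\triangleright G_1\triangleright\dots\triangleright G_k=1$ be a
composition series. Put $p_r=[G_{r-1}:G_r]$ and choose any
$a_r\in G_{r-1}\setminus G_r$. Write each integer $n$ with $|n|\le s$ in the form
\[
n=e_1+p_1e_2+p_1p_2e_3+\dots+p_1\cdots p_{k-1}e_k,
\qquad e_r\in\mathbb Z,\quad |e_r|\le\frac{p_r-1}{2},
\]
and set
\[
g_n=a_1^{e_1}a_2^{e_2}\cdots a_k^{e_k}\cdot a_k^{e_k}\cdots a_2^{e_2}a_1^{e_1}.
\]
Then $g_0,\dots,g_s,g_{-s},\dots,g_{-1}$ is a symmetric harmonious ordering
of~$G$.
\end{corollary}

\begin{proof}
The $p_r$ are odd primes, since $G$ is solvable of odd order. The digits $e_r$
exist and are unique, by repeated division with remainder of least absolute
value. If the orderings of $H$ and $G$ in Section~\ref{sec:proof} are both
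indexed with $0$ in the middle, then~\eqref{eq:block} says that
$g_{i+pj}=a^ih_ja^i$ for $|i|\le t$. Apply this with $(G,H,a)$ replaced by
$(G_{r-1},G_r,a_r)$, for $r=k,k-1,\dots,1$.
\end{proof}

\begin{example}
Let $G=\langle a,b\mid a^3=b^7=1,\ aba^{-1}=b^2\rangle$ be the non-abelian group
of order $21$, and order $H=\langle b\rangle$ as $b^{-3},b^{-2},\dots,b^3$. The
block~\eqref{eq:block} of $b^j$ is
\[
b^{4j}a,\qquad b^j,\qquad b^{2j}a^2 .
\]
Its two inner products are $b^{6j}a$ and $b^{3j}a^2$, and the product leading to
the next block is $b^{4j+2}$. As $j$ varies, these run through $Ha$, $Ha^2$
and $H$, respectively.
\end{example}

\section{Comparison with the earlier construction}\label{sec:compare}

The general plan, lifting block by block through a normal subgroup and using the
bijectivity of squaring, is the one followed in~\cite{J}. When
$G=H\times\langle a\rangle$, our block becomes $ha^{2i}$ $(-t\le i\le t)$, and we
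recover an instance of the direct-product ordering of \cite[Lemma 2.4]{J2}. The
difference lies in how non-commutativity is handled.

In~\cite{J}, one lifts a symmetric harmonious ordering of $G/H$ to
representatives $k_0,\dots,k_{m-1}$ that are paired under inversion, forms the
partial products $\mu_r=k_{r+1}\cdots k_{m-1}$, and sets
\[
g_{jm}=h_{2j},\qquad
g_{jm+r}=k_r\mu_r\,h_{2j+1}\,\mu_r^{-1}\quad(1\le r\le m-1).
\]
The $\mu_r$ are designed so that everything between two neighbouring copies of
$h=h_{2j+1}$ cancels, leaving the square $h^2$ in $H$. The lifting lemma
of~\cite{J3} uses the same cancellation device. The verification in~\cite{J}
then requires two telescoping identities for the $\mu_r$, three cases for the
products, and two cases for the symmetry. Restricting to a cyclic quotient does
not remove the $\mu_r$. They become powers of a generator with triangular numbers
as exponents, as in the example preceding \cite[Lemma 2.4]{J}.

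Our observation is that this cancellation is unnecessary. In~\eqref{eq:block},
the factor between neighbouring copies of $h$ does not cancel, but the whole
product is nevertheless a square in $G$:
\[
a^iha^{2i+1}ha^{i+1}=(a^iha^{i+1})^2 .
\]
Using squaring in $G$, rather than only in $H$, accounts for all products outside
$H$ at once. It also allows the same power of $a$ to stand on both sides of $h$,
which makes the symmetry immediate.

\end{document}
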